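\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Er}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mb}{\overline M}

\title{Large deviations for the Langevin equation\\ with strong and rough damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Freidlin proved a large deviation principle for the strongly damped Langevin equation with continuously differentiable friction and noise coefficients. We find the exact H\"older regularity that this principle requires. In dimension $d\geq 2$, it holds for all friction coefficients of class $C^\theta$ and all noise coefficients of class $C^\beta$ if and only if $\theta>1/9$ and $\theta+\beta>1/3$. Outside this range inertia can create a drift of order one.

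We also obtain the corresponding condition for an arbitrary relation between the mass and the intensity of the noise, and we give an application to exit probabilities.
\end{abstract}

\section{Introduction}

Our starting point is the Langevin equation in $\R^d$ with damping of order $\e^{-1}$,
\begin{equation}\label{orig}
\ddot q^{\,\e}=b(q^\e)-\frac{\al(q^\e)}{\e}\,\dot q^{\,\e}+\si(q^\e)\dot B,\qquad q^\e(0)=q_0,\quad \dot q^{\,\e}(0)=p_0 .
\end{equation}
The friction $\al$ is a positive function, the matrix $\si$ is invertible, and $B$ is a Brownian motion. The process $q_\e(t)=q^\e(t/\e)$ solves
\begin{equation}\label{main}
\mu\,\ddot q_\e=b(q_\e)-\al(q_\e)\,\dot q_\e+\sqrt\e\,\si(q_\e)\dot w,\qquad q_\e(0)=q_0,\quad \dot q_\e(0)=\frac{p_0}{\sqrt\mu},
\end{equation}
with $\mu=\e^2$ and a new Brownian motion $w$. Cerrai and Freidlin \cite{CF} showed that if $b$ is Lipschitz continuous and $\al,\si\in C^1_b$, then $q_\e$ obeys the same large deviation principle as the solution of
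\begin{equation}\label{first}
\dot g_\e=\frac{b(g_\e)}{\al(g_\e)}+\sqrt\e\,\frac{\si(g_\e)}{\al(g_\e)}\,\dot w,\qquad g_\e(0)=q_0 .
\end{equation}

The action functional of \eqref{first} contains no derivatives of the coefficients, and for \eqref{first} it is enough that they be bounded, non-degenerate and uniformly continuous \cite[Chapter 5]{FW}. One could expect the same for \eqref{main}. We show that this is false, although much less than one derivative is needed. For $d\geq2$ and $\mu=\e^2$, the theorem of \cite{CF} holds for all $\al\in C^\theta$ and $\si\in C^\beta$ \emph{if and only if}
\begin{equation}\label{range}
\theta>\frac19\qquad\text{and}\qquad\theta+\beta>\frac13 .
\end{equation}
In particular, for smooth or even constant $\si$, the critical exponent of the friction is $1/9$.

We treat in fact any mass $\mu=\mu(\e)\to0$. Let $\nu=\min\{3\theta,\theta+\beta\}$. For $\nu<1$ and $d\geq 2$, the necessary and sufficient condition is $\e^{1+\nu}=o(\mu^{1-\nu})$. For $\nu>1$, and for $d=1$, no relation between $\mu$ and $\e$ is needed. The force $b$ only has to be continuous, with at most linear growth.

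\medskip

The result of \cite{CF} has been extended in several directions. Cheng, Li and Liu \cite{CLL} proved moderate deviations. Nguyen and Yin considered random environments in \cite{NY1}, with a twice differentiable friction, and second order systems driven by a fast process in \cite{NY2}. Cerrai and Xie \cite{CX} proved a large deviation principle for damped wave equations with friction in $C^1_b$ and $\mu=\e$. Hu and Spiliopoulos \cite{HS} studied large deviations for Langevin equations with coefficients oscillating on a prescribed small scale.

For fixed noise, the small mass limit with variable friction was found by Hottovy, McDaniel, Volpe and Wehr \cite{HMVW}, and a version that is uniform in time is due to Xie and Zhang \cite{XZ}. Both require a differentiable friction. Freidlin and Hu \cite{FH} discuss oscillating and discontinuous friction for the first order equation obtained after regularizing the noise. To our knowledge, the large deviation principle for \eqref{main} was not known for merely H\"older continuous friction, and no example of its failure had been given.

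\medskip

The main difficulty is the following. To pass from \eqref{main} to \eqref{first} one divides by $\al(q_\e)$ and integrates by parts, and this produces $\nabla\al$. The obstruction is real, as a heuristic argument suggests. The particle has speed of order $\kappa=\sqrt{\e/\mu}$ and keeps its direction over distances of order $\ell=\sqrt{\e\mu}$. Over such distances $\al$ and $\si$ oscillate by $\delta=\ell^\theta$ and $\delta'=\ell^\beta$, and the oscillations can turn part of the thermal motion into a drift. We will see that the terms of order $\delta$ and $\delta^2$ cancel, which leaves a drift of size $\kappa(\delta^3+\delta\delta')$. When $\mu=\e^2$ this tends to zero exactly in the range \eqref{range}. Our task is to exploit these cancellations on all scales at once, and then to show that there are no further ones.

We use several classical ideas. These are the control approach to large deviations \cite{DE,BD}, in the entropy form that goes back to F\"ollmer \cite{Fo}, perturbed test functions \cite{PSV}, Levi's freezing of coefficients, and the view of a random path as a current \cite{FGGT}. The combination of a commutator estimate with a lacunary example is familiar from the work on Onsager's conjecture \cite{CET,Ey}. The drift in our examples is a ratchet effect (compare \cite{BB}), and its cubic part resembles the thermal stress flow of kinetic theory \cite{KGF}.

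\section{The problem and the method}

We fix $T>0$, $q_0,p_0\in\R^d$, exponents $\theta,\beta\in(0,1)$, and a mass $\mu=\mu(\e)>0$ that tends to zero with $\e$. We write $[F]_\theta$ for the H\"older seminorm of $F$ on $\R^d$.

\begin{Hypothesis}\label{H}
\begin{enumerate}
\item The force $b:\R^d\to\R^d$ is continuous, and $|b(q)|\leq C(1+|q|)$.
\item The matrix $\si:\R^d\to\R^{d\times d}$ is bounded, has a bounded inverse, and $[\si]_\beta<\infty$.
\item The friction $\al:\R^d\to\R$ is bounded, $\al_0:=\inf\al>0$, and $[\al]_\theta<\infty$.
\end{enumerate}
\end{Hypothesis}

The assumptions of \cite{CF} imply Hypothesis \ref{H} for all $\theta,\beta\in(0,1)$. As a system for $(q_\e,\dot q_\e)$, equation \eqref{main} has continuous coefficients of linear growth, so it has weak solutions. We let $q_\e$ be any of them; uniqueness is never used.

For $f\in W^{1,2}(0,T;\R^d)$ with $f(0)=q_0$ we put
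\[
I(f)=\frac12\int_0^T\big|\si^{-1}(f)\big(\al(f)\dot f-b(f)\big)\big|^2\,dt ,
\]
and $I(f)=+\infty$ for all other $f\in C([0,T];\R^d)$. We write $I(A)=\inf_AI$. The large deviation principle with action functional $I$ means that the level sets of $I$ are compact and that
\begin{align}
\limsup_{\e\to0}\e\log\PP(q_\e\in A)&\leq-I(A)\quad\text{for all closed }A\subset C([0,T];\R^d),\label{upper}\\
\liminf_{\e\to0}\e\log\PP(q_\e\in O)&\geq-I(O)\quad\text{for all open }O\subset C([0,T];\R^d).\label{lower}
\end{align}

Throughout the paper,
\[
\kappa=\sqrt{\e/\mu},\qquad \ell=\sqrt{\e\mu},\qquad r=\sqrt{\e+\mu},\qquad a=\tfrac12\si\si^*,
\]
so that $\kappa\ell=\e$, $\kappa\mu=\ell$ and $\ell\leq r^2$. Our results are expressed through
\[
\nu=\min\{3\theta,\ \theta+\beta\},\qquad \Lambda_\e=\e\int_\ell^1s^{\nu-2}\,ds .
\]

\begin{Theorem}\label{T1}
Assume Hypothesis \ref{H}. If $\Lambda_\e\to0$ as $\e\to0$, or if $d=1$, then $\{q_\e\}_{\e>0}$ satisfies the large deviation principle in $C([0,T];\R^d)$ with action functional $I$.
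\end{Theorem}

For $\nu>1$ the condition $\Lambda_\e\to0$ always holds. For $\nu=1$ it reads $\e\log\mu\to0$. For $\nu<1$ we have
\[
\Lambda_\e\asymp\kappa\ell^\nu=\e^{(1+\nu)/2}\mu^{-(1-\nu)/2},
\]
and in this case the condition is also necessary.

\begin{Theorem}\label{T2}
Let $d\geq2$ and $\nu<1$, and suppose that $\limsup_{\e\to0}\Lambda_\e>0$. Take $b=0$ and $q_0=p_0=0$. There exist $\al$ and $\si$ satisfying Hypothesis \ref{H}, a constant $c>0$ and a sequence $\e_j\to0$ such that
\begin{equation}\label{fail}
\lim_{j\to\infty}\PP\big(q_{\e_j}(T)\cdot e_2\leq-cT\big)=1 ,
\end{equation}
where $e_2$ is the second coordinate vector. In particular \eqref{upper} fails. If $\nu=3\theta$, one can take $\si=\sqrt2\,\Id$.
\end{Theorem}

When $\mu=\e^2$, we have $\Lambda_\e\to0$ if and only if $\nu>1/3$, which is \eqref{range}.

We will deduce Theorem \ref{T1} from an estimate for the equation with an arbitrary forcing,
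\begin{equation}\label{forced}
\dot q=p,\qquad\mu\,dp=\big(\Phi(t)-\al(q)p\big)dt+\sqrt\e\,\si(q)\,dw,\qquad q(0)=q_0,\quad p(0)=\frac{p_0}{\sqrt\mu}.
\end{equation}
Here $\Phi$ is progressively measurable, with paths in $L^2(0,T;\R^d)$, on some stochastic basis.

\begin{Theorem}\label{T3}
Let $\al$ and $\si$ satisfy Hypothesis \ref{H}. There are $C,r_0>0$, depending only on $d,T,\theta,\beta$ and the bounds on $\al$ and $\si$, with the following property. Suppose that $r\leq r_0$, that $(q,p)$ solves \eqref{forced}, and that $\tau\leq T$ is a stopping time with
\[
N:=1+|p_0|^2+\E\int_0^\tau|\Phi|^2dt<\infty .
\]
Then
\[
\E\sup_{t\leq\tau}\Big|q(t)-q_0-\int_0^t\frac{\Phi(s)}{\al(q(s))}\,ds\Big|\leq CN\,(r^\theta+\Lambda_\e).
\]
If $d=1$, the term $\Lambda_\e$ can be omitted.
\end{Theorem}

To prove this we multiply \eqref{forced} by $\gamma(q)$, where $\gamma$ is a mollification of $1/\al$ at scale $r$. Thus
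\begin{equation}\label{gamma}
\|\gamma-1/\al\|_\infty\leq Cr^\theta,\qquad[\gamma]_\theta\leq C,\qquad\|\nabla\gamma\|_\infty\leq Cr^{\theta-1}.
\end{equation}
The price is the line integral $\int(1-\gamma\al)(q)\,dq$. We estimate simultaneously all the integrals $\int F(q)\cdot dq$ with $F$ in
\[
\B=\big\{F:\R^d\to\R^d\ :\ \|F\|_\infty\leq r^\theta,\ [F]_\theta\leq1\big\}.
\]
The key point is that each of them equals one half of another such integral, up to a small error.

\section{Proof of Theorem \ref{T1}}\label{S3}

Until Theorem \ref{T3} is proved we work in its setting, with $r$ small. Constants $C$ and exponents $n$ may change from line to line, and depend only on the quantities listed there. We write $\jb v=(1+|v|^2)^{1/2}$. We begin with the velocity.

\begin{Lemma}\label{L1}
We can write $p=\kappa\tilde V+\tilde p$, where for every $k\geq1$
\[
\sup_{t\leq T}\E|\tilde V(t)|^k\leq C_k,\qquad\E\int_0^\tau|\tilde p|^2dt\leq CN,
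\]
and $\tilde p=0$ if $\Phi=0$ and $p_0=0$. Moreover,
\begin{equation}\label{pest}
\E\sup_{t\leq\tau}|\mu p(t)|^2+\mu\,\E\int_0^\tau|p|^2dt\leq CNr^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\tilde V$ solve the linear equation $\mu\,d\tilde V=-\al(q)\tilde Vdt+\sqrt\mu\,\si(q)dw$, $\tilde V(0)=0$. For integer $k$, the It\^o and Young inequalities give
$\mu\frac d{dt}\E|\tilde V|^{2k}\leq-k\al_0\E|\tilde V|^{2k}+C_k$, and the moment bounds follow. Also $\mu|\tilde V(t)|^2\leq C+2\sqrt\mu\int_0^t\tilde V\cdot\si(q)dw$, so that $\E\sup_{t\leq T}\mu|\tilde V|^2\leq C$.

The process $\tilde p=p-\kappa\tilde V$ solves $\mu\,d\tilde p=(\Phi-\al(q)\tilde p)dt$. Hence
\[
\mu|\tilde p(t)|^2+\al_0\int_0^t|\tilde p|^2ds\leq|p_0|^2+\al_0^{-1}\int_0^t|\Phi|^2ds .
\]
Since $\mu\kappa^2=\e$, these bounds imply \eqref{pest}.
\end{proof}

We now pass to the microscopic variables $X=q/\ell$ and $V=p/\kappa$. Put $\al_x=\al(\ell x)$, $a_x=a(\ell x)$ and
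\[
L=v\cdot\nabla_x-\al_x\,v\cdot\nabla_v+a_x:\nabla_v^2 .
\]
Let $C^{1,2}$ be the class of functions of $(x,v)$ with one continuous derivative in $x$ and two in $v$. For $\Psi\in C^{1,2}$, It\^o's formula reads
\begin{equation}\label{ito}
\kappa\int_0^tL\Psi(X,V)\,ds=\ell\,\Psi(X,V)\Big|_0^t-\int_0^t\nabla_v\Psi(X,V)\cdot\big(\Phi\,ds+\sqrt\e\,\si(q)\,dw\big).
\end{equation}

We first study $L$ with frozen coefficients. Let $\Z$ be a compact convex set of pairs $z=(\bar\al,\bar a)$, with $\bar\al>0$ and $\bar a$ symmetric positive definite, that contains the range of $(\al,a)$. Set
\[
L_z=v\cdot\nabla_x-\bar\al\,v\cdot\nabla_v+\bar a:\nabla_v^2 .
\]
Let $M_z$ be the centered Gaussian measure with covariance $\bar a/\bar\al$. We write $M_z(g)$ for the integral of $g$ in the variable $v$.

For $R\geq1$ let $\omega_R(x)=R^{-d}\jb{x/R}^{-d-3}$. Then
\begin{equation}\label{weight}
\omega_R(x+x')\leq C\omega_R(x)\jb{x'/R}^{d+3},\qquad\int\omega_R(x)\jb x^sdx\leq CR^s\quad(0\leq s\leq2).
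\end{equation}
We denote by $\|g\|_{R,y,n}$ the least $K$ such that
\begin{equation}\label{norm}
|g(x,v)|+\frac{|g(x',v')-g(x,v)|}{|(x',v')-(x,v)|^\theta}\leq K\,\omega_R(x-y)\jb v^n
\end{equation}
whenever $0<|(x',v')-(x,v)|\leq1$.

\begin{Lemma}\label{L2}
For every $n$ there exist $n'$ and $C$ such that the following holds for all $z\in\Z$, $R\geq1$, $y\in\R^d$ and all $g$ with $\|g\|_{R,y,n}+\|\nabla_xg\|_{R,y,n}<\infty$.
\begin{enumerate}
\item[(i)] If $M_z(g)=0$ for every $x$, then $g=L_z\psi+B(x)\cdot v$, where $\psi\in C^{1,2}$,
\[
\|\psi\|_{R,y,n'}+\|\nabla_v\psi\|_{R,y,n'}+\|B\|_{R,y,0}+\sup_{x,v}\frac{|\nabla_v^2\psi(x,v)|}{\omega_R(x-y)\jb v^{n'}}\leq C\|g\|_{R,y,n},
\]
and $\|\nabla_x\psi\|_{R,y,n'}\leq C\|\nabla_xg\|_{R,y,n}$.
\item[(ii)] Let $H(x)$ be a vector field in $C_b^\infty$ with $\dv(\bar aH)=0$. If $g=H\cdot v$ or $g=v\cdot\nabla_x(H\cdot v)$, then the conclusion of (i) holds with $B=0$ and with
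\begin{equation}\label{cancel}
M_z(v\cdot\nabla_v\psi)=0\qquad\text{for every }x .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
The substitution
\begin{equation}\label{subst}
x=\bar\al^{-3/2}\bar a^{1/2}x',\qquad v=\bar\al^{-1/2}\bar a^{1/2}v'
\end{equation}
turns $L_z$ into $\bar\al L_{z_0}$, where $z_0=(1,\Id)$, and $M_z$ into the standard Gaussian measure $M$. It preserves $v\cdot\nabla_v$ and changes the norms by bounded factors. If $\dv(\bar aH)=0$, it turns $H\cdot v$ into $H'\cdot v'$ with $\dv H'=0$. So we may assume that $z=z_0$ and $y=0$, and we drop $R,y$ from the norms.

The semigroup of $L_{z_0}$ is
\begin{equation}\label{semi}
P_tg(x,v)=\E\,g\big(x+\rho v+\xi,\ (1-\rho)v+\eta\big),\qquad\rho=1-e^{-t},
\end{equation}
where the pairs $(\xi_i,\eta_i)$ are independent and centered Gaussian, with covariance
\begin{equation}\label{cov}
\begin{pmatrix}2t-2\rho-\rho^2&\rho^2\\ \rho^2&2\rho-\rho^2\end{pmatrix}.
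\end{equation}

\emph{Short times.} For $0<t\leq4$ the covariance of $(t^{-3/2}\xi,t^{-1/2}\eta)$ is bounded and uniformly positive definite. A unit shift of $v$ amounts to a shift of this vector by $O(t^{-1/2})$. Differentiating the Gaussian density, we see that $\nabla_v^jP_tg$, $j=1,2$, is obtained by inserting in \eqref{semi} a centered random factor that does not depend on $(x,v)$ and has $L^2$ norm at most $Ct^{-j/2}$. By \eqref{weight},
\begin{equation}\label{short}
\|\nabla_v^jP_tg\|_{n'}\leq Ct^{-j/2}\|g\|_n\quad(j=0,1),\qquad
|\nabla_v^2P_tg|\leq Ct^{-1+\theta/2}\|g\|_n\,\omega_R(x)\jb v^{n'} .
\end{equation}
For the last bound we have subtracted $g(x+\rho v,(1-\rho)v)$ inside the expectation and used the H\"older continuity of $g$.

\emph{Long times.} For $t\geq3$, regard $\rho\in[1-e^{-t},1]$ as a free parameter in \eqref{semi} and \eqref{cov}, and call the resulting operator $P_{t,\rho}$. The matrix \eqref{cov} is uniformly positive definite and of size $O(t)$, and its $\rho$-derivative is bounded. Hence $\partial_\rho\nabla_v^jP_{t,\rho}g$ is obtained by inserting a random factor that is affine in $v$, with coefficients bounded in $L^2$. Its norm therefore grows at most polynomially in $t$. Integrating in $\rho$, we get
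\begin{equation}\label{long}
\|\nabla_v^j(P_t-P_{t,1})g\|_{n'}\leq Ce^{-t/2}\|g\|_n,\qquad t\geq3,\quad j=0,1,2 .
\end{equation}
When $\rho=1$, the vector $\xi-\eta$ is independent of $\eta$ and has covariance $(2t-4)\Id$. Thus
\[
P_{t,1}g(x,v)=\big(e^{(t-2)\Delta}g^\flat\big)(x+v),\qquad g^\flat(x):=\int g(x+v,v)\,M(dv).
\]

\emph{Proof of (i).} Define
\[
B(x)=\int_0^1\!\!\int v\,g(x+sv,v)\,M(dv)\,ds .
\]
Then $\|B\|_0\leq C\|g\|_n$, and $\dv B=g^\flat-M(g)=g^\flat$. Gaussian integration by parts gives $(B\cdot v)^\flat=e^{\Delta/2}\dv B$. Consequently $P_{t,1}(B\cdot v)=P_{t+1/2,1}\,g$. By \eqref{short} and \eqref{long}, the function
\[
\psi=\int_0^\infty\big[P_t(B\cdot v)-P_{t+1/2}\,g\big]dt-\int_0^{1/2}P_tg\,dt
\]
is well defined and satisfies the first estimate. The construction commutes with $\nabla_x$, which gives the second one. We may therefore apply $L_{z_0}$ under the integrals, and we find $L_{z_0}\psi=g-B\cdot v$.

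\emph{Proof of (ii).} Since $\E[H(x+\xi)\cdot\eta]=\rho^2\,\E\dv H(x+\xi)=0$, we have
\begin{equation}\label{PH}
P_t(H\cdot v)=e^{-t}\,v\cdot\E H(x+\rho v+\xi).
\end{equation}
By the divergence theorem, for all $x$ and $s$ the function $v\mapsto v\cdot H(x+sv)$ has zero average on every sphere centered at the origin. Hence so does $P_t(H\cdot v)$, and so does
\[
P_t\big(v\cdot\nabla_x(H\cdot v)\big)=(\partial_t+1)P_t(H\cdot v).
\]
The identity $\int v\cdot H(x+sv)M(dv)=0$ and its $s$-derivative, taken at $s=1$, show that $g^\flat=0$ in both cases. So $\psi=-\int_0^\infty P_tg\,dt$ satisfies the estimates and $L_{z_0}\psi=g$. Its spherical averages vanish, hence so do those of $v\cdot\nabla_v\psi$. This proves \eqref{cancel}.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{L3}
Let $\lambda=\ell\int_\ell^1s^{\nu-2}ds+\ell r^{\theta-1}$. If $r$ is small enough, then for every $F\in\B$ there exist $F'\in\B$ and $\Psi\in C^{1,2}$ such that
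\begin{equation}\label{decomp}
F(\ell x)\cdot v=\tfrac12F'(\ell x)\cdot v+L\Psi(x,v)+\Er(x,v),
\end{equation}
where
\[
|\Psi|\leq Cr^\theta(\ell^{-1}+|v|),\qquad|\nabla_v\Psi|\leq Cr^\theta,\qquad|\Er|\leq C\min\{\lambda\jb v^n,\ r^\theta\jb v^2\}.
\]
\end{Lemma}

\begin{proof}
The letter $R$ runs over the integer powers of $2$, and $R_0$ is the largest one with $\ell R_0\leq r$. Since $\nu>\theta$ and $\ell\leq r\leq 1/2$,
\begin{equation}\label{lam}
\ell\leq\lambda\leq C\ell^\theta,\qquad\sum_{1\leq R\leq R_0}\frac{(\ell R)^s}{R}\leq C\lambda\quad\text{for all }s\geq\nu .
\end{equation}
We write $g\simeq g'$ if $|g-g'|\leq C\lambda\jb v^n$. We write $L_y,M_y$ for $L_z,M_z$ with $z=(\al_y,a_y)$, so that
\begin{equation}\label{freeze}
L_y=L+(\al_x-\al_y)\,v\cdot\nabla_v-(a_x-a_y):\nabla_v^2 .
\end{equation}

\emph{Step 1: large scales.} Take a Littlewood--Paley decomposition
\[
F(\ell x)=F^0(\ell x)+\sum_{R\leq R_0}F_R(x).
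\]
The Fourier transform of $F_R$ is supported in $\{1/(2R)\leq|k|\leq2/R\}$, and $|\nabla^jF_R|\leq C_jR^{-j}(\ell R)^\theta$. The low frequency part satisfies $F^0\in C\B$ and $|\nabla F^0|\leq Cr^{\theta-1}$. The terms with $R<\ell^{1/\theta}$ add up to $O(\ell)$, so their contribution is $\simeq0$. We discard them, and all sums below are finite.

By \eqref{gamma}, the field $F^1=(1-\gamma\al)F^0$ belongs to $Cr^\theta\B$, and
\begin{equation}\label{s1}
F^0(\ell x)\cdot v\simeq-L\big[(\gamma F^0)(\ell x)\cdot v\big]+F^1(\ell x)\cdot v .
\end{equation}

\emph{Step 2: a local Helmholtz decomposition.} Fix a real Schwartz function $\chi$ with integral one and with Fourier transform supported in $\{|k|\leq1/4\}$. Put $\bar R=\max\{R,1\}$ and
\[
F_{R,y}(x)=\bar R^{-d}\chi\big((x-y)/\bar R\big)F_R(x).
\]
Then $F_R=\int F_{R,y}\,dy$, and $\hat F_{R,y}$ is supported in $\{1/(4R)\leq|k|\leq3/R\}$. Define
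\[
\hat\phi_{R,y}(k)=-i\,\frac{k\cdot a_y\hat F_{R,y}(k)}{k\cdot a_yk},\qquad H_{R,y}=F_{R,y}-\nabla\phi_{R,y}.
\]
Then $\dv_x(a_yH_{R,y})=0$. Cutting off the multiplier smoothly outside the annulus, we see that $\phi_{R,y}$ is the convolution of $F_{R,y}$ with $R^{1-d}K_y(\cdot/R)$, where $K_y$ stays in a bounded subset of the Schwartz space. Thus \eqref{weight} gives
\begin{equation}\label{atom}
R^{-1}|\nabla^j\phi_{R,y}(x)|+|\nabla^jH_{R,y}(x)|\leq C_jR^{-j}(\ell R)^\theta\,\omega_{\bar R}(x-y),\qquad j\geq 0.
\end{equation}

For the gradient parts we have $v\cdot\nabla\phi_{R,y}=L\phi_{R,y}$. For $R>1$ we write
\begin{equation}\label{s2}
H_{R,y}\cdot v=-L\Big[\frac{H_{R,y}\cdot v}{\al_y}\Big]+\Big(1-\frac{\al_x}{\al_y}\Big)H_{R,y}\cdot v+g_{R,y},\qquad
g_{R,y}=\frac{v\cdot\nabla_x(H_{R,y}\cdot v)}{\al_y}.
\end{equation}
The scales $R\leq1$ are collected in the single function $g_{1,y}=\sum_{R\leq1}H_{R,y}\cdot v$. From \eqref{atom}, and from $\sum_{R\leq1}R^\theta\min\{1,s/R\}\leq Cs^\theta$, we obtain
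\begin{equation}\label{gR}
\|g_{R,y}\|_{R,y,2}\leq C(\ell R)^\theta/R,\qquad1\leq R\leq R_0 .
\end{equation}

For the middle term of \eqref{s2}, let $T_R(x)=\int(1-\al_x/\al_y)H_{R,y}(x)\,dy$. By \eqref{weight} and \eqref{atom} we have $|T_R|\leq C(\ell R)^{2\theta}$. For $|x-x'|\leq R$,
\[
|T_R(x)-T_R(x')|\leq C(\ell|x-x'|)^\theta(\ell R)^\theta+C(\ell R)^{2\theta}\frac{|x-x'|}R\leq C(\ell R)^\theta(\ell|x-x'|)^\theta .
\]
For $|x-x'|>R$ the last bound follows from the bound on $|T_R|$. Hence the field defined by $F^2(\ell x)=\sum_{1<R\leq R_0}T_R(x)$ belongs to $Cr^\theta\B$.

Now set $\Psi_0=\phi(x)-K(x)\cdot v$, where
\[
\phi=\sum_{R\leq R_0}\int\phi_{R,y}\,dy,\qquad K=(\gamma F^0)(\ell\,\cdot)+\sum_{1<R\leq R_0}\int\frac{H_{R,y}}{\al_y}\,dy .
\]
By \eqref{atom},
\begin{equation}\label{Psi0}
\ell|\phi|+|\nabla\phi|+|K|+|\nabla K|\leq Cr^\theta .
\end{equation}
Combining \eqref{s1} and \eqref{s2}, we have
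\begin{equation}\label{s2b}
F(\ell x)\cdot v\simeq(F^1+F^2)(\ell x)\cdot v+L\Psi_0+\sum_R\int g_{R,y}\,dy .
\end{equation}
Here and below $\sum_R$ is over $1\leq R\leq R_0$.

\emph{Step 3: the first corrector.} By Lemma \ref{L2}(ii), $g_{R,y}=L_y\psi_{R,y}$. We expand $L_y$ using \eqref{freeze}. By \eqref{weight}, \eqref{gR} and \eqref{lam}, the terms containing $a_x-a_y$ contribute at most
\[
C\sum_R\frac{(\ell R)^{\theta+\beta}}R\,\jb v^n\leq C\lambda\jb v^n .
\]
Therefore
\begin{equation}\label{s3}
\sum_R\int g_{R,y}\,dy\simeq L\sum_R\int\psi_{R,y}\,dy+G,\qquad G=\sum_R\int(\al_x-\al_y)\,v\cdot\nabla_v\psi_{R,y}\,dy .
\end{equation}
We may take $L$ outside the integral because $\|\nabla_xg_{R,y}\|_{R,y,2}$ is bounded in $y$.

The function $G$ satisfies \eqref{norm} with right-hand side $Cm\jb v^n$, where $m=\sum_R(\ell R)^{2\theta}/R$. Put $\vartheta=\min\{\theta,\beta\}$. Since $R\geq1$ and $2\theta+\vartheta\geq\nu$,
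\begin{equation}\label{m}
m\leq\ell^\theta\sum_R(\ell R)^\theta\leq C\ell^\theta r^\theta,\qquad
\ell^\vartheta m\leq\sum_R\frac{(\ell R)^{2\theta+\vartheta}}R\leq C\lambda .
\end{equation}

The mean of $G$ is smaller than $G$ itself, thanks to \eqref{cancel}. Indeed, the density of $M_z$ is smooth in $z$, so $\int\jb v^n|M_{y'}-M_y|(dv)\leq C(\ell|y-y'|)^\vartheta$. Hence, for $|x-y'|\leq2$,
\begin{equation}\label{mean}
|M_{y'}(G)(x)|=\Big|\sum_R\int(\al_x-\al_y)\,(M_{y'}-M_y)(v\cdot\nabla_v\psi_{R,y})\,dy\Big|
\leq C\sum_R\frac{(\ell R)^{2\theta+\vartheta}}R\leq C\lambda .
\end{equation}

\emph{Step 4: the second corrector.} Let $\chi_0$ be a smooth probability density supported in the unit ball. Let $\tilde G$ be the mollification of $G$ in $x$ by $\chi_0$, at scale $\ell^{1/\theta}$. Then $\tilde G\simeq G$, and $\tilde G$ satisfies the same H\"older bound as $G$. By \eqref{mean}, $|M_y(\tilde G)(x)|\leq C\lambda$ for $|x-y|\leq1$. So the functions
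\[
G_y=\chi_0(x-y)\big(\tilde G-M_y(\tilde G)\big)
\]
satisfy
\[
G\simeq\int G_y\,dy,\qquad M_y(G_y)=0,\qquad\|G_y\|_{1,y,n}\leq Cm,\qquad\sup_y\|\nabla_xG_y\|_{1,y,n}<\infty .
\]
Lemma \ref{L2}(i) gives $G_y=L_y\psi_y+B_y\cdot v$. By \eqref{freeze} and \eqref{m},
\[
\int|(L-L_y)\psi_y|\,dy\leq C\ell^\vartheta m\jb v^n\leq C\lambda\jb v^n .
\]
Define $F^3(\ell x)=\int B_y(x)\,dy$. Then $|F^3|\leq Cm$ and $[F^3]_\theta\leq Cm\ell^{-\theta}$, so that $F^3\in Cr^\theta\B$ by \eqref{m}. We have shown that
\begin{equation}\label{s4}
G\simeq L\int\psi_y\,dy+F^3(\ell x)\cdot v .
\end{equation}

\emph{Step 5: large velocities.} Put $F'=2(F^1+F^2+F^3)$, which belongs to $\B$ when $r$ is small. Let
\[
\Psi_1=\sum_R\int\psi_{R,y}\,dy+\int\psi_y\,dy,\qquad D=(F-\tfrac12F')(\ell x)\cdot v-L\Psi_0 .
\]
By \eqref{s2b}, \eqref{s3} and \eqref{s4}, $D=L\Psi_1+\Er_1$ with $\Er_1\simeq0$. By \eqref{Psi0}, $|D|\leq Cr^\theta\jb v^2$. By \eqref{lam}, \eqref{gR} and \eqref{m}, there is $n_1\geq 1$ such that
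\[
|\Psi_1|+|\nabla_v\Psi_1|+|\Er_1|\leq C\ell^\theta\jb v^{n_1}.
\]
Let $v_*=\ell^{-\theta/(2n_1)}$. For $|v|\leq2v_*$ the right-hand side is at most $C\ell^{\theta/2}\leq Cr^\theta$.

Let $\zeta(v)=\zeta_0(v/v_*)$, where $\zeta_0$ is smooth, equals one on the unit ball and vanishes outside the ball of radius two. Then $\nabla\zeta$ and $L\zeta$ are bounded uniformly. The function $\Psi=\Psi_0+\zeta\Psi_1$ obeys the required bounds, and \eqref{decomp} holds with
\[
\Er=(1-\zeta)D+\zeta\Er_1-\Psi_1L\zeta-2a_x\nabla\zeta\cdot\nabla_v\Psi_1 .
\]
Thus $|\Er|\leq Cr^\theta\jb v^2$ everywhere. For $|v|\leq v_*$ we have $\Er=\Er_1$, while for $|v|>v_*$ we have $1\leq\lambda|v|^{2n_1/\theta}$. So $|\Er|\leq C\lambda\jb v^n$ as well.
\end{proof}

\begin{Lemma}\label{L4}
We have
\[
\Gamma:=\sup_{F\in\B}\ \E\sup_{t\leq\tau}\Big|\int_0^tF(q)\cdot p\,ds\Big|\leq CN(r^\theta+\Lambda_\e).
\]
\end{Lemma}

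\begin{proof}
By Lemma \ref{L1}, $\Gamma\leq r^\theta\,\E\int_0^\tau|p|\,dt\leq CNr^\theta(1+\kappa)$. So $\Gamma$ is finite, and we may assume that $\kappa\geq1$.

We evaluate \eqref{decomp} at $(X,V)$, multiply by $\kappa$ and integrate in time. The term with $F'$ contributes at most $\Gamma/2$. Since $\ell|V|=\mu|p|$, formula \eqref{ito}, estimate \eqref{pest} and Doob's inequality show that the term $L\Psi$ contributes at most $CNr^\theta$.

For the error, recall that $V=\tilde V+\tilde p/\kappa$. We use the first bound on $\Er$ when $|\tilde p|/\kappa\leq\jb{\tilde V}$, and the second one otherwise. This gives
\[
\kappa|\Er(X,V)|\leq C\kappa\lambda\jb{\tilde V}^n+Cr^\theta\kappa^{-1}|\tilde p|^2 .
\]
Now $\kappa\lambda=\Lambda_\e+\e r^{\theta-1}\leq\Lambda_\e+r^\theta$. By Lemma \ref{L1} we conclude that $\Gamma\leq\Gamma/2+CN(r^\theta+\Lambda_\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
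Let $Y(t)=q(t)-q_0-\int_0^t\Phi/\al(q)\,ds$. It\^o's formula for $\mu\gamma(q)p$ gives
\begin{align*}
Y(t)={}&\int_0^t(1-\gamma\al)(q)\,p\,ds+\int_0^t(\gamma-1/\al)(q)\,\Phi\,ds-\mu\gamma(q)p\Big|_0^t\\
&+\mu\int_0^t(\nabla\gamma(q)\cdot p)\,p\,ds+\sqrt\e\int_0^t(\gamma\si)(q)\,dw .
\end{align*}
By \eqref{gamma} and \eqref{pest}, the expected supremum over $[0,\tau]$ of each of the last four terms is at most $CNr^\theta$. Since $(1-\gamma\al)e_i\in C\B$ for each coordinate vector $e_i$, Lemma \ref{L4} bounds the first term.

When $d=1$ we can instead use a primitive, as is done for scalar equations in \cite{CX}. The first term equals $\int_{q_0}^{q(t)}(1-\gamma\al)(y)\,dy$, so it is bounded by $Cr^\theta\big(|Y(t)|+\int_0^t|\Phi|\,ds\big)$. For small $r$ the part containing $Y$ is absorbed on the left.
\end{proof}

It remains to deduce the large deviation principle. We use changes of measure, which require uniqueness neither for \eqref{main} nor for the limiting controlled equation. We write $\|\cdot\|_2$ for the norm of $L^2(0,T;\R^d)$, and constants may now depend on $b$ and on the initial data.

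\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Level sets.} We have $I(f)\leq c$ if and only if $f(0)=q_0$ and $\al(f)\dot f=b(f)+\si(f)u$ with $\|u\|_2^2\leq2c$. By Gronwall's lemma these paths are bounded in $W^{1,2}$, hence relatively compact in $C([0,T];\R^d)$. The relation is preserved when $f$ converges uniformly and $u$ weakly. So the level sets are compact.

\emph{Lower bound.} Let $f\in O$ with $I(f)<\infty$. Put $\tau=T\wedge\inf\{t:|q_\e(t)-f(t)|\geq1\}$ and
\[
u_\e(t)=\mathbf 1_{\{t\leq\tau\}}\,\si^{-1}(q_\e)\big(\al(q_\e)\dot f-b(q_\e)\big).
\]
Then $\|u_\e\|_2$ is bounded by a deterministic constant. By Girsanov's theorem there is a probability $\QQ_\e$ under which $\tilde w=w-\e^{-1/2}\int_0^\cdot u_\e\,ds$ is a Brownian motion, and
\[
\e\log\frac{d\QQ_\e}{d\PP}=\sqrt\e\int_0^Tu_\e\cdot d\tilde w+\frac12\|u_\e\|_2^2 .
\]
Under $\QQ_\e$ the process $q_\e$ solves \eqref{forced}, with $\Phi=\al(q_\e)\dot f$ on $[0,\tau]$. By Theorem \ref{T3}, $\sup_{t\leq\tau}|q_\e-f|\to0$ in $\QQ_\e$-probability. Hence $\QQ_\e(\tau=T)\to1$, and $q_\e\to f$ and $\e\log(d\QQ_\e/d\PP)\to I(f)$ in $\QQ_\e$-probability. So for every $\delta>0$ and all small $\e$ we have $\PP(q_\e\in O)\geq\frac12e^{-(I(f)+\delta)/\e}$. This proves \eqref{lower}.

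\emph{Upper bound.} Let $A$ be closed. It suffices to consider a sequence $\e\to0$ along which $h_\e=-\e\log\PP(q_\e\in A)$ tends to a finite limit $h_0$, and to show that $h_0\geq I(A)$. Let $\QQ_\e=\PP(\,\cdot\mid q_\e\in A)$.

We recall the construction of F\"ollmer's drift. For bounded predictable $\varphi$, Jensen's inequality applied to the exponential martingale of $\varphi$ gives
\[
\E^{\QQ_\e}\int_0^T\varphi\cdot dw\leq\frac{h_\e}\e+\frac12\,\E^{\QQ_\e}\|\varphi\|_2^2 .
\]
After scaling $\varphi$, this says that the left-hand side is a linear functional of norm at most $(2h_\e/\e)^{1/2}$ in $L^2(\QQ_\e\otimes dt)$. By the Riesz theorem it is represented by a predictable process $\e^{-1/2}u_\e$, with
\begin{equation}\label{entropy}
\tfrac12\,\E^{\QQ_\e}\|u_\e\|_2^2\leq h_\e .
\end{equation}
Then $w-\e^{-1/2}\int_0^\cdot u_\e\,ds$ is a continuous $\QQ_\e$-martingale, hence a Brownian motion by L\'evy's theorem. So under $\QQ_\e$ the process $q_\e$ solves \eqref{forced} with $\Phi=b(q_\e)+\si(q_\e)u_\e$.

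Put $f_\e(t)=q_0+\int_0^t\Phi/\al(q_\e)\,ds$ and $\tau_k=T\wedge\inf\{t:|q_\e(t)|\geq k\}$. For each $k$, Theorem \ref{T3} gives $\E^{\QQ_\e}\sup_{t\leq\tau_k}|q_\e-f_\e|\to0$. By Gronwall's lemma,
\[
\sup_{t\leq\tau_k}|q_\e|\leq C\Big(1+\|u_\e\|_2+\sup_{t\leq\tau_k}|q_\e-f_\e|\Big),
\]
with $C$ independent of $k$. Thus $\limsup_\e\QQ_\e(\|q_\e\|_\infty\geq k)\leq C/k$. It follows that $\|q_\e\|_\infty$ and $\|\dot f_\e\|_2$ are bounded in $\QQ_\e$-probability, and that $\|q_\e-f_\e\|_\infty\to0$ in $\QQ_\e$-probability.

We have $u_\e=\si^{-1}(q_\e)(\al(q_\e)\dot f_\e-b(q_\e))$, and the coefficients are uniformly continuous on bounded sets. Hence $I(f_\e)-\frac12\|u_\e\|_2^2\to0$ in $\QQ_\e$-probability. With probability tending to one, $f_\e$ lies in the closed $\delta$-neighborhood $A^\delta$ of $A$. Therefore \eqref{entropy} gives $h_0\geq I(A^\delta)$. Since the level sets of $I$ are compact, $I(A^\delta)\to I(A)$ as $\delta\to0$, and \eqref{upper} follows.
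\end{proof}

\section{Proof of Theorem \ref{T2}}

We first compute the drift created by a small periodic perturbation of constant coefficients. Then we superpose such perturbations along a lacunary sequence of scales.

For a small $h>0$, to be fixed later, let
\[
k_1=he_1,\qquad k_2=he_2,\qquad k_3=-k_1-k_2,\qquad A(x)=\sum_{i=1}^3\sin(k_i\cdot x),
\]
and
\[
\D_1=-A(x)\,v\cdot\nabla_v,\qquad\D_2=\cos(hx_1)\,\partial_{v_1}\partial_{v_2}.
\]
Let $\Z$ be a small compact convex neighborhood of $z_0=(1,\Id)$. Let $\mathcal T$ be the space of finite sums $g=\sum_{k\in h\mathbb Z^d}e^{ik\cdot x}g_k(z,v)$, where each $g_k$ is smooth and all its derivatives grow at most polynomially in $v$, uniformly in $z\in\Z$. We put
\[
\Mb_z(g)=M_z(g_0),\qquad\mathcal Sg=\int_0^\infty P^z_t\big(g-\Mb_z(g)\big)dt,
\]
where $P^z_t$ is the semigroup of $L_z$. Then
\begin{equation}\label{S}
\mathcal Sg\in\mathcal T,\qquad L_z\mathcal Sg=\Mb_z(g)-g .
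\end{equation}
To see this, make the substitution \eqref{subst}, which is smooth in $z$, and use \eqref{semi}. The vector $\xi-\frac\rho{2-\rho}\eta$ is independent of $\eta$, and its components have variance between $2t-4$ and $2t$. Its characteristic function makes every mode $k\neq0$ decay exponentially in $t$, together with all derivatives in $(z,v)$, up to polynomial factors in $v$. For the centered mode $k=0$, the same decay follows from the exponential convergence of the Ornstein--Uhlenbeck semigroup.

The function $\psi_0=x_2+v_2/\bar\al$ satisfies $L_z\psi_0=\D_2\psi_0=0$, and $\D_1\psi_0=-Av_2/\bar\al\in\mathcal T$. Define
\[
\psi_i=\mathcal S\D_1\psi_{i-1}\quad(i=1,2,3),\qquad\psi_4=\mathcal S\D_2\psi_1,
\]
and the smooth functions
\[
J_1(z)=\Mb_z(\D_1\psi_2),\qquad J_2(z)=\Mb_z(\D_2\psi_1).
\]

\begin{Lemma}\label{L5}
We have $\Mb_z(\D_1\psi_0)=\Mb_z(\D_1\psi_1)=0$ for all $z\in\Z$. Moreover, as $h\to0$,
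\[
J_1(z_0)=-\frac{h^3}{12}+O(h^4),\qquad J_2(z_0)=-\frac h4+O(h^3).
\]
\end{Lemma}

\begin{proof}
The first mean vanishes because $\D_1\psi_0$ is odd in $v$. Write $Ae_2=\nabla\phi+H$, where $\phi$ and $H$ are trigonometric polynomials without constant term and $\dv(\bar aH)=0$. Since $v\cdot\nabla\phi=L_z\phi$,
\[
\bar\al\psi_1=\phi(x)-\int_0^\infty P_t^z(H\cdot v)\,dt .
\]
As in the proof of Lemma \ref{L2}(ii), $M_z(v\cdot\nabla_v\psi_1)=0$ for every $x$. So the second mean vanishes too.

From now on $z=z_0$, and we omit it from $M$ and $\Mb$. Write $A=\sum_kA_ke^{ik\cdot x}$, where $A_{\pm k_j}=\pm1/(2i)$. We use $\rho=1-e^{-t}$ as the variable of integration, and regard $s=2t-2\rho-\rho^2$ as a function of $\rho$. All powers of $s$ are integrable over $0<\rho<1$, and $ds/dt=2\rho^2$. Let $n_m$ be the orthogonal projection of $e_2$ on $m^\perp$. By \eqref{PH},
\begin{equation}\label{psi1}
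\psi_1=\phi(x)-\sum_mA_me^{im\cdot x}(n_m\cdot v)\int_0^1e^{i\rho\,m\cdot v-|m|^2s/2}\,d\rho .
\end{equation}
Only $m=\pm k_1$ contribute to $J_2$, and we find
\[
J_2(z_0)=-\frac h2\int_0^1\rho\,e^{-h^2(s+\rho^2)/2}\,d\rho=-\frac h4+O(h^3).
\]

We compute $J_1$ by duality. The adjoint $L^*$ of $L_{z_0}$ with respect to $\Mb$ is obtained by changing $v$ into $-v$. Let $U=\sum_kA_ke^{ik\cdot x}U_k(v)$ solve $L^*U=A\,(|v|^2-d)$. Since $L_{z_0}\psi_2=A\,v\cdot\nabla_v\psi_1$, Gaussian integration by parts gives
\begin{equation}\label{J1}
J_1(z_0)=-\Mb\big(A\,(|v|^2-d)\psi_2\big)=-\Mb\big(UA\,v\cdot\nabla_v\psi_1\big)=\sum_{k+k'+m=0}A_kA_{k'}A_m\,M(U_kW_m),
\end{equation}
where, by \eqref{psi1},
\[
W_m=(n_m\cdot v)\int_0^1(1+i\rho\,m\cdot v)\,e^{i\rho\,m\cdot v-|m|^2s/2}\,d\rho .
\]
To find $U_k$, note that \eqref{semi} gives
\[
P_t\big[e^{ik\cdot x}(|v|^2-d)\big]=e^{ik\cdot(x+\rho v)-|k|^2s/2}\big[(1-\rho)^2(|v|^2-d)+2i\rho^2(1-\rho)\,k\cdot v-\rho^4|k|^2\big].
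\]
We integrate over $t>0$, change the sign, and replace $v$ by $-v$. In the last term we integrate by parts, using $\rho^2|k|^2e^{-|k|^2s/2}=-\frac d{dt}e^{-|k|^2s/2}$. The result is
\[
U_k=\int_0^1e^{-i\rho\,k\cdot v-|k|^2s/2}\big[2\rho+i\rho^2k\cdot v-(1-\rho)(|v|^2-d)\big]d\rho .
\]
Taylor's formula now yields, with remainders in $L^2(M)$,
\begin{align*}
U_k&=u_k(|v|)+\frac i6(k\cdot v)(|v|^2-d-2)+\frac1{24}(k\cdot v)^2(|v|^2-d)+O(h^3),\\
W_m&=(n_m\cdot v)\Big[c_m+i\,m\cdot v-\frac12(m\cdot v)^2\Big]+O(h^3),
\end{align*}
for a radial function $u_k$ and a constant $c_m$.

Two exact cancellations remove $c_m$ and $u_k$ from $M(U_kW_m)$. First, $M(vU_k)=0$. The components orthogonal to $k$ vanish by symmetry, and the component along $k$ vanishes by integrating the equation for $U_k$ against $M$. Second, $W_m-c_m\,n_m\cdot v$ is odd under the reflection in the direction $n_m$, so it is orthogonal to radial functions.

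For a homogeneous quartic polynomial $Q$ we have $M(|v|^2Q)=(d+4)M(Q)$. Using this, parity and $n_m\cdot m=0$, we obtain
\[
M(U_kW_m)=\frac i3(k\cdot n_m)(k\cdot m)-\frac i6(k\cdot n_m)|m|^2+O(h^4).
\]
If $k+k'+m=0$, then $k'\cdot n_m=-k\cdot n_m$, and therefore
\[
M(U_kW_m)+M(U_{k'}W_m)=\frac i3(k\cdot n_m)\big(|k'|^2-|k|^2\big)+O(h^4).
\]
The triples in \eqref{J1} are the permutations of $(k_1,k_2,k_3)$ and their negatives, and the two families give complex conjugate contributions. The leading term above equals $ih^3/3$ for $m=k_1$. It vanishes for $m=k_2$, because $n_m=0$, and for $m=k_3$, because $|k_1|=|k_2|$. Hence
\[
J_1(z_0)=2\operatorname{Re}\Big[\frac1{(2i)^3}\,\frac{ih^3}3\Big]+O(h^4)=-\frac{h^3}{12}+O(h^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L5} we can fix $h$, and then shrink $\Z$, so that $J_1,J_2\leq-2c$ on $\Z$ for some $c>0$. For $\delta,\delta'\in[0,1]$ let
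\[
\Psi^{\delta,\delta'}(z,x,v)=\psi_0+\delta\psi_1+\delta^2\psi_2+\delta^3\psi_3+\delta\delta'\psi_4 .
\]
The function $\Psi^{\delta,\delta'}-x_2$ and its derivatives up to order two are bounded by $C\jb v^n$. By \eqref{S} and Lemma \ref{L5},
\begin{equation}\label{expand}
(L_z+\delta\D_1+\delta'\D_2)\Psi^{\delta,\delta'}=\delta^3J_1(z)+\delta\delta'J_2(z)+O\big((\delta+\delta')(\delta^3+\delta\delta')\jb v^n\big).
\end{equation}

By assumption there is a sequence $\e_j\to0$ along which $\kappa_j\ell_j^\nu$ is bounded away from zero. In particular $\kappa_j\to\infty$. Put $\delta_j=\kappa_j^{-\theta/\nu}$. If $\nu=3\theta$, put $\delta_j'=0$ and $J=J_1$. Otherwise $\nu=\theta+\beta<3\theta$, and we put $\delta_j'=\kappa_j^{-\beta/\nu}$ and $J=J_2$. In both cases
\begin{equation}\label{amp}
\delta_j\leq C\ell_j^\theta,\qquad\delta_j'\leq C\ell_j^\beta,\qquad\kappa_j(\delta_j^3J_1+\delta_j\delta_j'J_2)\to J\quad\text{uniformly on }\Z,
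\end{equation}
and $\kappa_j(\delta_j^3+\delta_j\delta_j')$ is bounded. Passing to a subsequence, we can make $\sum_j(\delta_j+\delta_j')$ as small as we like, and arrange that
\begin{equation}\label{sparse}
\ell_{j+1}\leq\frac{\ell_j}2,\qquad\e_j\sum_{i<j}\ell_i^{-1}\to0,\qquad\kappa_j\sum_{i>j}(\delta_i+\delta_i')\to0 .
\end{equation}

We define
\[
\al(q)=1+\sum_i\delta_iA(q/\ell_i),\qquad
a(q)=\Id+\frac12\sum_i\delta_i'\cos(h\,q\cdot e_1/\ell_i)\,(e_1\otimes e_2+e_2\otimes e_1),
\]
and $\si=(2a)^{1/2}$. Let $Z_j(q)$ be the pair obtained by keeping only the terms with $i<j$. We may assume that $(\al,a)$ and all the $Z_j$ take values in $\Z$. Since $\sum_i\ell_i^\theta\min\{1,s/\ell_i\}\leq Cs^\theta$, and likewise for $\beta$, \eqref{amp} shows that Hypothesis \ref{H} holds.

Take $\e=\e_j$ and $\Psi_j(x,v)=\Psi^{\delta_j,\delta_j'}(Z_j(\ell_jx),x,v)$. Then $L\Psi_j$ differs from the left-hand side of \eqref{expand}, taken at $z=Z_j(\ell_jx)$, by two terms. The first comes from differentiating $Z_j$, and is at most $C\ell_j\sum_{i<j}\ell_i^{-1}\jb v^n$. The second comes from the terms of the series with $i>j$, and is at most $C\sum_{i>j}(\delta_i+\delta_i')\jb v^n$. Since $\kappa_j\ell_j=\e_j$, we get from \eqref{expand}--\eqref{sparse} that, uniformly in $(x,v)$,
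\[
\kappa_jL\Psi_j(x,v)=J(Z_j(\ell_jx))+o(1)\jb v^n .
\]

We now apply \eqref{ito} with $\Phi=0$. By Lemma \ref{L1}, all moments of $V$ are bounded uniformly in $t$ and $j$. Moreover $\ell_j\Psi_j(X,V)=q_{\e_j}\cdot e_2+O(\ell_j\jb V^n)$. Hence
\[
\E\,\Big|q_{\e_j}(T)\cdot e_2-\int_0^TJ\big(Z_j(q_{\e_j}(t))\big)dt\Big|\to0 .
\]
The integral is at most $-2cT$, and \eqref{fail} follows. Finally, since $b=0$, the infimum of $I$ over the closed set $\{f:f(T)\cdot e_2\leq-cT\}$ is positive. So \eqref{upper} fails for this set.
\end{proof}

\section{Some applications and remarks}

We return to the original equation \eqref{orig}. Let $G\subset\R^d$ be a bounded domain with smooth boundary that contains $q_0$, and let $\tau^\e$ be the first exit time of $q^\e$ from $G$.

\begin{Theorem}
Assume Hypothesis \ref{H}, with $\theta>1/9$ and $\theta+\beta>1/3$. Then
\[
\lim_{\e\to0}\e\log\PP(\tau^\e\leq T/\e)=-\min\big\{I(f):f(t)\notin G\text{ for some }t\leq T\big\}.
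\]
If $d\geq2$ and one of the two inequalities does not hold, there are data satisfying Hypothesis \ref{H} and a ball $G$ for which this formula is false.
\end{Theorem}

\begin{proof}
The paths that leave $G$ form a closed set, which contains the open set of paths that leave $\overline G$. A path starting at $q_0$ in the first set can be moved into the second by adding $t\mapsto te$, for a suitable arbitrarily small vector $e$. Since $I$ is continuous under such perturbations, it has the same infimum on both sets. The formula follows from Theorem \ref{T1} with $\mu=\e^2$.

For the converse, take the data of Theorem \ref{T2} and $G=\{|q|<cT\}$. The exit probability tends to one along $\e_j$, while the minimum is positive.
\end{proof}

We close with three remarks.

\begin{enumerate}
\item At the end of \cite{CF} it is noted that the noise in \eqref{orig} can be multiplied by $\e^{-s}$, with $s<1/2$. After the change of time, the mass is $\e^2$ and the noise parameter is $\e^{1-2s}$. For $0\leq s<1/2$ and $d\geq2$, Theorems \ref{T1} and \ref{T2} show that the large deviation principle with normalizing factor $\e^{1-2s}$ holds for all coefficients satisfying Hypothesis \ref{H} exactly when
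\[
\min\{3\theta,\ \theta+\beta\}>\frac{1+2s}{3-2s}.
\]

\item If $\si$ is Lipschitz continuous and $\theta>1/3$, we can choose $\beta$ so that $\nu>1$. Theorem \ref{T1} then holds for every $\mu(\e)\to0$. This covers the coefficients considered in \cite{CF}.

\item Two questions are left open. In the borderline case $\nu=1$ we have proved that $\e\log\mu\to0$ is sufficient, but not that it is necessary; this concerns only exponentially small masses. Also, the cancellation \eqref{cancel} uses that the friction is scalar, and we make no claim about matrix-valued friction.
\end{enumerate}

\end{document}
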